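# A proof of weak eigenstate thermalization within the energy bands of fully connected models

Claude

*Autonomous unpublished manuscript*

**Abstract.** The spectrum of a fully connected spin system consists of highly degenerate bands. Exact diagonalization of small systems suggests that infinitesimal two-body perturbations make each band thermalize, while most one-body perturbations do not. We prove such a dichotomy in the limit of many spins, for arbitrary permutation-invariant spin-1/2 Hamiltonians. Under Gaussian random all-to-all two-body perturbations of infinitesimal strength, every few-body observable takes its band average in all but a vanishing fraction of the eigenstates of a band. Time averages reach this value on a timescale that does not grow with system size. The proof covers almost all bands for generic and for Ising couplings, and also the most populated band for Heisenberg couplings. In contrast, every one-body perturbation reduces at first order to an integrable Gaudin magnet, for which we prove that the corresponding statements fail. The result is eigenstate thermalization in its weak form and does not address level statistics.

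---

Long-range interactions change how isolated quantum systems approach equilibrium [1], and they can be engineered with trapped ions [2]. Relaxation in such experiments is usually discussed through the eigenstate thermalization hypothesis (ETH), according to which individual eigenstates reproduce thermal averages of few-body observables [3]. Its strong form concerns every eigenstate of an energy shell. Its weak form allows a vanishing fraction of exceptions.

The status of ETH near the fully connected limit is debated. Violations were reported in Refs. [4,5] and recently in Ref. [6]. Pal and Santos [7] proposed that ETH survives in a fragmented form, inside each band of the permutation-invariant Hamiltonian. They found it under infinitesimal extensive two-body perturbations, while non-extensive and most one-body perturbations left the system integrable. Their evidence for ETH is numerical, as is the later comparison of 12 and 16 spins in Ref. [8].

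Existing theorems do not settle the question. ETH is proved for Wigner matrices [9], which have no few-body structure. Weak ETH is proved for translation-invariant systems [10], but that argument applies equally to integrable chains, and its conclusion can depend on the choice of eigenbasis [11]. Thermalization of the entropy is known for a nearly integrable fermionic model [12]. We know of no earlier proof of weak ETH for a disordered spin Hamiltonian with two-body interactions.

Here we prove weak fragmented ETH for random all-to-all two-body perturbations, in every eigenbasis, and we prove its failure for one-body perturbations. The main text states the results and explains the mechanism. Complete proofs are in the Supplemental Material (SM).

*Model and spectrum.—* Consider $L$ spins 1/2 with total spin $\mathbf S=\frac12\sum_i\boldsymbol\sigma_i$. Let $H_0$ be any Hamiltonian that commutes with all transpositions $P_{ij}=(1+\boldsymbol\sigma_i\cdot\boldsymbol\sigma_j)/2$. An example is the Lipkin-Meshkov-Glick (LMG) model, $H_0=2JS_x^2/L+2hS_z$.

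By Schur-Weyl duality, the Hilbert space is $\bigoplus_s\mathcal V_s\otimes\mathcal W_s$ and $H_0=\bigoplus_s h_s\otimes 1$. Here $\mathcal V_s$ carries spin $s$, and $\mathcal W_s$ is an irreducible representation of the permutation group. A *band* is a subspace $\varphi\otimes\mathcal W_s$, where $\varphi$ is a normalized eigenvector of $h_s$. We write $\Pi$ for its projector, $D$ for its dimension, and $\bar O=\mathrm{tr}(\Pi O)/D$ for the band average. We assume that no other band has the same energy.

Fix a small $c>0$. As $L\to\infty$, we distinguish two families of bands:

- *Central bands* have $s\to\infty$ and $s\le\sqrt L/c$. They include the most populated band, $s\simeq\sqrt L/2$.
- *Polarized bands* have $cL\le s\le(\frac12-c)L$. They make up a fraction $1-4c+o(1)$ of all bands.

*Perturbations and memory.—* We study $H_0+\delta V$, taking $\delta\to0$ before $L\to\infty$. The eigenstates emerging from the band can then be chosen to converge to eigenstates $|n\rangle$ of $V_B=\Pi V\Pi$, with eigenvalues $\lambda_n$. The same operator generates the dynamics at times $t/\delta$ [13].

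To an observable $O$ we associate the spectral measure
$$
\nu_O(I)=\frac1D\sum_{m,n:\ \lambda_m-\lambda_n\in I}\big|O_{mn}-\bar O\,\delta_{mn}\big|^2 \tag{1}
$$
and the quantities
$$
\Delta(O)=\nu_O(\{0\}),\qquad \Delta_\tau(O)=\int \mathrm{sinc}^2(\omega\tau/2)\,d\nu_O(\omega), \tag{2}
$$
where $\mathrm{sinc}\,y=\sin y/y$. They measure the memory that survives time averaging. In every eigenbasis of $V_B$,
$$
\frac1D\sum_n|O_{nn}-\bar O|^2\le\Delta(O)\le\Delta_\tau(O), \tag{3}
$$
so $\Delta(O)\to0$ implies weak ETH in the band. Permutation-invariant observables are constant on a band [14], so the informative tests involve individual sites.

Following Ref. [7], we call non-extensive perturbations class (i), extensive one-body perturbations class (ii), and extensive two-body perturbations class (iii). For class (iii) we take
$$
V=\frac1{\sqrt L}\sum_{\mu=1}^p\sum_{i<j}g^\mu_{ij}\;\boldsymbol\sigma_i\cdot M_\mu\boldsymbol\sigma_j . \tag{4}
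$$
The $g^\mu_{ij}$ are independent standard Gaussian variables, with expectation $\mathbb E$. The $M_\mu$ are fixed real $3\times3$ matrices, each symmetric or antisymmetric. We treat three cases:

- *Heisenberg:* $p=1$ and $M_1=1$.
- *Generic:* $M_1$ is a positive multiple of the identity and the other $M_\mu$ are arbitrary. This includes independent, identically distributed Gaussian coefficients for all operators $\sigma_i^a\sigma_j^b$.
- *Ising:* only $\sigma_i^x\sigma_j^x$ appears. Here we also require $c\le\langle\varphi|S_x^2|\varphi\rangle/s^2\le1-c$, which excludes a fraction $O(\sqrt c)$ of the bands.

*Eigenstate thermalization within a band.—* Our main result is the following.

**Theorem 1.** *Fix $k$, and let $O$ be an observable on $k$ sites with $\|O\|\le1$, chosen independently of the couplings. Consider a sequence of bands for which either*

*(a) $V$ is Heisenberg, $s\to\infty$ and $s\le(\frac12-c)L$, or*

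*(b) $V$ is generic or Ising and the bands are polarized.*

*Then, for every real $\omega$,*
$$
\lim_{\kappa\to0}\ \limsup_{L\to\infty}\ \mathbb E\,\nu_O\big([\omega-\kappa,\omega+\kappa]\big)=0. \tag{5}
$$
*In particular,*
$$
\lim_{L\to\infty}\mathbb E\,\Delta(O)=0,\qquad \lim_{\tau\to\infty}\limsup_{L\to\infty}\mathbb E\,\Delta_\tau(O)=0. \tag{6}
$$

*(c) For Heisenberg couplings in central bands, the conclusion is uniform in $O$. For each $\epsilon>0$ there are $\tau,c'>0$ such that, for large $L$ and with probability at least $1-e^{-c'L}$, every observable of norm at most one on any $k$ sites has $\Delta_\tau(O)\le\epsilon$.*

At $\omega=0$, Eq. (5) gives diagonal weak ETH. At $\omega\ne0$, it shows that the off-diagonal elements cannot accumulate finite weight at any fixed frequency.

The theorem also controls the dynamics. Take any orthonormal basis of the band as initial states, and average $\langle O\rangle$ over times up to $\tau/\delta$. The mean squared deviation of these averages from $\bar O$ is at most $\Delta_\tau(O)$. By Eq. (6), a prescribed accuracy is reached with $\tau$ independent of $L$.

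The Heisenberg perturbation commutes with $H_0$, so parts (a) and (c) hold at every $\delta\neq0$. The Ising perturbation on its own conserves every $\sigma^x_i$. It thermalizes only because $H_0$ confines it to a band.

Some genericity is necessary. The class (iii) perturbation $\sum_iP_{2i-1,2i}$ conserves $P_{12}$, so this observable does not thermalize.

*Origin of robust integrability.—* A class (i) perturbation conserves the transposition of any two sites that it does not touch [7], and $\Delta$ then stays of order one. Inhomogeneous fields on all sites leave no such symmetry. The following result shows what replaces it.

**Theorem 2.** *For any $H_0$, any band with $s>0$, and any $V=\sum_i\mathbf b_i\cdot\boldsymbol\sigma_i$,*
$$
V_B=\mathrm{const}+\sum_{i<j}(z_i+z_j)P_{ij},\qquad z_i=\frac{\mathbf b_i\cdot\langle\varphi|\mathbf S|\varphi\rangle}{s(s+1)} . \tag{7}
$$
*For distinct $z_i$, this equals $\mathrm{const}+\sum_iz_i^2R_i$, where $R_i=\sum_{l\ne i}P_{il}/(z_i-z_l)$ are the mutually commuting Gaudin charges [15]. Moreover:*

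*(a) In central bands, $\max_{i<j}\Delta(P_{ij})\ge 9/(4\pi^2)-o(1)$ for every choice of fields.*

*(b) In polarized bands, let $\mathbf b_i=h_i\mathbf e$, with $\mathbf e$ fixed and $h_i$ independent and uniform on $[-1,1]$. Then $\liminf_L\mathbb E\,\Delta(P_{12})>0$.*

Parts (a) and (b) negate the conclusions of Theorem 1(c) and Theorem 1(b), respectively. The same quantity $\Delta$ therefore separates one-body from two-body perturbations in both families of bands.

The Gaudin magnet is known to govern the strong-coupling limit of the pairing Hamiltonian [16]. Equation (7) extends this to every permutation-invariant $H_0$, and it confirms at first order the Richardson-Gaudin connection that Ref. [7] suggested for the LMG model with transverse disorder.

For longitudinal disorder, parity gives $\langle\varphi|S_x|\varphi\rangle=0$, so $V_B$ vanishes. Theorem 2 then constrains only times of order $1/\delta$, and higher orders determine the eigenstates. This is precisely the one-body perturbation of the LMG model for which Ref. [7] observed level repulsion.

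*Onset of thermalization from a self-consistent bath.—* In mean-field theories of quantum spin glasses, each spin moves in a field generated by statistically identical spins [17]. The bath therefore contains every frequency at which the spin itself moves. We turn this resonance into an inequality, without deriving or solving mean-field equations.

We first show that different spins nearly commute at any fixed time, in the spirit of operator-growth bounds [18]. We then construct an operator-valued variation of the couplings $g_{1j}$ that drives spin 1 resonantly during a long time $T$. Its effect is of order one. Because the bath has the same covariance as the spin, its cost in a Gaussian integration by parts vanishes as $T\to\infty$.

These two facts force the conserved part of any few-body observable to commute with spin 1, and likewise with every spin. It is then permutation invariant, and hence constant on the band.

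Using a low-cost control in an integration by parts is an idea from Malliavin calculus [19,20], whose tools have also been applied to classical spin-glass dynamics [21]. Bounding eigenstate fluctuations by finite-time averages is standard in quantum ergodicity [22]. The new step is the control built from the spins' own covariance, together with the estimate of its cost.

*Conclusion.—* Random all-to-all two-body perturbations of infinitesimal strength produce weak ETH within the bands of any fully connected spin-1/2 model, in the ranges of $s$ stated above. One-body perturbations produce Gaudin charges and a finite memory.

We have not proved Wigner-Dyson statistics, strong ETH, or a rate of convergence in $L$. Rare nonthermal states, such as those reported in Ref. [6] in a different regime, are not excluded. The proof also does not cover anisotropic couplings in central bands, or the nearest-neighbor and power-law perturbations simulated in Ref. [7].

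---

# Supplemental Material

Section I replaces the projected perturbation by a rotation-invariant Hamiltonian. Section II shows that different spins commute asymptotically. Section III contains the integration by parts, and Sec. IV completes the proof of Theorem 1(a,b). Section V proves Theorem 1(c) and Theorem 2.

Throughout, $\|\cdot\|$ is the operator norm and $\mathrm{tr}_s$ is the normalized trace on $\mathcal W_s$. Repeated Cartesian indices are summed. Constants $C$ depend only on $c$, $k$ and the $M_\mu$, and never on $L$, $T$ or $\tau$. Since the ensemble is invariant under relabeling of sites, we let $O$ act on sites $1,\dots,k$.

## I. Effective Hamiltonian of a band

### A. Removing the dependence on $H_0$

Let $\hat s$ be the operator whose eigenvalue is the total spin quantum number. In case (b), set $\mathbf n=\mathbf S/s$. In case (a), set $\mathbf n=(\mathbf S/s)\mathbf 1_{\hat s\le2s}$. In both cases $\mathbf n$ is a bounded vector operator that commutes with every rotation-invariant operator.

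**Lemma 1.** *For large $s$, there is a Hermitian, rotation-invariant polynomial $\hat O$ in $\boldsymbol\sigma_1,\dots,\boldsymbol\sigma_k$ and $\mathbf n$, of bounded degree and with bounded coefficients, whose action on $\mathcal W_s$ differs from $\langle\varphi|O|\varphi\rangle$ by $O(1/s)$ in norm.*

*Proof.* Expand $O$ in a fixed basis of irreducible tensors $T^{(l)}_q$ on the $k$ sites, with $l\le k$. The Wigner-Eckart theorem gives, as operators on $\mathcal W_s$,
$$
\langle\varphi|T^{(l)}_q|\varphi\rangle=\frac{\sum_M\varphi^*_{M+q}\varphi_M\langle sM;lq|s,M+q\rangle}{\langle ss;l0|ss\rangle}\;\langle s,s|T^{(l)}_0|s,s\rangle .
$$
The numerator has modulus at most one, and the denominator tends to one as $s\to\infty$.

Contract $T^{(l)}$ with the solid harmonics of degree $l$ in $\mathbf n$. This gives an invariant polynomial that reduces to $T_0^{(l)}$ when $\mathbf n$ is replaced by the unit vector $\mathbf e_z$. Its action on $\mathcal W_s$ can be read between highest-weight states.

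There we move each $n^+$ to the right and each $n^-$ to the left, where they vanish, and each $n^z$ to an end, where it equals one. Each commutator costs $O(1/s)$. Only sectors within $k$ of $s$ are visited, so the cutoff plays no role. Summing over the tensors and taking the Hermitian part proves the lemma. ∎

For the couplings in Eq. (4), this construction gives $O^\mu_{ij}=\frac12\{\Lambda_\mu^{ab},\sigma_i^a\sigma_j^b\}$, where
$$
\Lambda_\mu^{ab}=\lambda_\perp\delta^{ab}+\tfrac12(\lambda_\parallel-\lambda_\perp)\{n^a,n^b\}\qquad\text{or}\qquad\Lambda_\mu^{ab}=\lambda_\times\epsilon^{abd}n^d
$$
for symmetric or antisymmetric $M_\mu$, respectively. If $M_\mu$ is a multiple of the identity, then $\Lambda_\mu=M_\mu$ and there is no error.

For the Ising coupling, we match the scalar part and compare the rank-two part with the quadrupole tensor of $\mathbf S$. This gives
$$
2\lambda_\perp+\lambda_\parallel=1,\qquad\lambda_\parallel=\langle\varphi|S_x^2|\varphi\rangle/s^2+O(1/s).
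$$
Both coefficients are bounded away from zero by assumption. The assumption excludes few bands, because the mean of any $r$ diagonal elements of $S_x^2$ lies between the means of its $r$ smallest and $r$ largest eigenvalues. Hence only $O(\sqrt c\,s)$ vectors of an orthonormal basis of $\mathcal V_s$ can violate it.

Set $J^\mu_{ij}=g^\mu_{ij}/\sqrt L$ for $i<j$, and extend $J^\mu$ to a matrix with zero diagonal and the same symmetry as $M_\mu$. On the full Hilbert space, define
$$
H=\sum_\mu\sum_{i<j}J^\mu_{ij}O^\mu_{ij},\qquad X(t)=e^{iHt}Xe^{-iHt}. \tag{S1}
$$
This Hamiltonian is rotation invariant. In case (a), it coincides with $V_B$ on $\mathcal W_s$. In case (b), independence of the couplings gives
$$
\mathbb E\,\mathrm{tr}_s(H-V_B)^2\le CL/s^2\to0 .
$$
By Duhamel's formula, at any fixed time we may therefore replace $(V_B,\Pi O\Pi)$ by $(H,\hat O)$, with a vanishing mean-square error in the norm defined by $\mathrm{tr}_s$. We subtract a constant so that $\mathrm{tr}_s\hat O=0$.

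### B. A stationary state concentrated on the band

The dimensions $N_r$ of the sectors $\hat s=r$ obey
$$
\frac{N_{r+1}}{N_r}=\Big(\frac{2r+3}{2r+1}\Big)^2\frac{L/2-r}{L/2+r+2}.
$$
This ratio is at most $9$, and it is at least $c/2$ for $r<s$. Let $Q=2\max(9,2/c)$, and let $\rho\propto Q^{-|\hat s-s|}$ have unit trace. Sector $r$ then has weight at most $2^{-|r-s|}$, and sector $s$ has weight at least $1/3$. The state $\rho$ is independent of the couplings and commutes with all rotation-invariant operators.

Define
$$
|X|_\rho^2=\mathrm{tr}(\rho X^\dagger X),\qquad\langle X,Y\rangle=\mathbb E\,\mathrm{tr}(\rho X^\dagger Y),\qquad\|X\|_2^2=\langle X,X\rangle .
$$
Time evolution is unitary for this inner product. For rotation-invariant $X$,
$$
\mathbb E\,\mathrm{tr}_s(X^\dagger X)\le3\|X\|_2^2. \tag{S2}
$$
If $Y$ changes $\hat s$ by at most $r$, then
$$
|YX|_\rho\le\|Y\||X|_\rho,\qquad|XY|_\rho\le(2r+1)Q^{r/2}\|Y\||X|_\rho,\qquad|Y^\dagger|_\rho\le Q^{r/2}|Y|_\rho . \tag{S3}
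$$
The second bound follows by splitting $\rho^{-1/2}Y\rho^{1/2}$ into its $2r+1$ block diagonals. The third follows by comparing the weights of each block of $Y$. Rotation-invariant operators have $r=0$, and components of vector operators have $r=1$.

## II. Why different spins commute at finite times

**Lemma 2.** *For fixed $t$ and $i\ne j$, $\|[\sigma_j^a(t),\sigma_i^b]\|_2\to0$.*

*Proof.* The norm of a symmetric or antisymmetric Gaussian matrix with off-diagonal variance $1/L$ tends to $2$ in probability [23]. The commutator is bounded, so we may restrict to the event $\max_\mu\|J^\mu\|\le3$. Define
$$
\mathbf y_{\mu l}=\sum_jJ^\mu_{lj}\boldsymbol\sigma_j,\qquad e_\mu^{ab}=\frac1L\sum_l\sigma_l^ay_{\mu l}^b,\qquad\text{so that}\qquad H=\frac L4\sum_\mu\{\Lambda_\mu^{ab},e_\mu^{ab}\}.
$$
We have $\|y^a_{\mu l}\|\le3\sqrt L$ and $\|e_\mu^{ab}\|\le3$. The commutators of $\boldsymbol\sigma_l$ with $\mathbf y_{\mu l}$, $\Lambda_\mu$ and $e_\mu$ are $0$, $O(L^{-1})$ and $O(L^{-1/2})$, respectively. Moving $\boldsymbol\sigma_l$ to the right therefore gives, in operator norm,
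$$
i[H,\boldsymbol\sigma_l]=\mathbf f_l\times\boldsymbol\sigma_l+O(L^{-1/2}),\qquad f_l^d=\sum_\mu\Big(\{\Lambda_\mu^{db},y^b_{\mu l}\}+\frac L{4s}\Big\{\frac{\partial\Lambda_\mu^{ab}}{\partial n^d},e_\mu^{ab}\Big\}\Big). \tag{S4}
$$
The field $\mathbf f_l$ is Hermitian. Its second term is absent in case (a), and $L/s\le1/c$ in case (b).

Let $Z=\sigma_i^b$ and $\mathbf D_l=[\boldsymbol\sigma_l(t),Z]$, and set $u^2=L^{-1}\sum_{l,a}|D_l^a|_\rho^2$. With all operators except $Z$ taken at time $t$,
$$
\dot{\mathbf D}_l=\mathbf f_l\times\mathbf D_l+[\mathbf f_l,Z]\times\boldsymbol\sigma_l+O(L^{-1/2}).
$$
The first term is left multiplication by an anti-Hermitian matrix of operators, so it does not change $u$.

Consider the second term. Since $\mathbf n$ is conserved, commutators of $Z$ with $\Lambda_\mu$ and its derivatives are $O(1/L)$. They contribute $O(L^{-1/2})$ to $[\mathbf f_l,Z]$. What remains involves $[\mathbf y_{\mu l},Z]=(J^\mu\mathbf D)_l$, whose root mean square over $l$ is at most $3u$, and
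$$
[e_\mu^{ab},Z]=\frac1L\sum_l\Big(\sigma_l^a\,(J^\mu D^b)_l+(J^{\mu\mathsf T}D^a)_l\,\sigma_l^b\Big),
$$
whose $\rho$-norm is at most $Cu$ by Eq. (S3).

Thus $|\dot u|\le Cu+CL^{-1/2}$. Since $u(0)\le CL^{-1/2}$, we obtain $u(t)^2\le Ce^{C|t|}/L$. All sites $j\ne i$ contribute equally after averaging over the couplings, which proves the lemma. ∎

We write $X\approx Y$ when $\|X-Y\|_2\to0$ as $L\to\infty$ with all other parameters fixed. We use this notation only for polynomials of fixed degree in $\mathbf n$ and the $\boldsymbol\sigma_i(t)$, for their averages over sites, and for their integrals over bounded time intervals.

By Eq. (S3), the relation is preserved under adjoints and under multiplication by such operators on either side. By dominated convergence, it is preserved under time integration. Relabeling symmetry makes the errors uniform in the site indices.

In this sense, spins on different sites commute at all times, the components of $\mathbf n$ commute with each other and with all spins, and $\mathbf n\cdot\mathbf n\approx1$. Any site average $L^{-1}\sum_j\sigma_j^a(t)\sigma_j^b(t')$ commutes in this sense with all these operators.

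We now factorize the first coupling. With $\lambda_\perp$ and $\lambda_\parallel$ taken from $\Lambda_1$, define the Hermitian vector operator
$$
x_i^a=\sqrt{\lambda_\perp}\,\sigma_i^a+\tfrac12\big(\sqrt{\lambda_\parallel}-\sqrt{\lambda_\perp}\big)\{n^a,\mathbf n\cdot\boldsymbol\sigma_i\}.
$$
In the Heisenberg and generic cases it is just a multiple of $\sigma_i^a$. In all cases,
$$
O^1_{ij}\approx\mathbf x_i\cdot\mathbf x_j,\qquad\boldsymbol\sigma_i\approx\lambda_\perp^{-1/2}\mathbf x_i+(\lambda_\parallel^{-1/2}-\lambda_\perp^{-1/2})\,\mathbf n\,(\mathbf n\cdot\mathbf x_i). \tag{S5}
$$
After rescaling $V$ by a constant, we may assume $\sum_a\|x_i^a\|^2\le1$.

Independence of the couplings gives
$$
\|[H,x_l^a]\|_2^2=\frac1L\sum_{\mu}\sum_{i<j}|[O^\mu_{ij},x_l^a]|_\rho^2\le C,
$$
because the commutators with $l\notin\{i,j\}$ are $O(1/L)$. Hence
$$
\|x_l^a(t)-x_l^a(t')\|_2\le C|t-t'|. \tag{S6}
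$$

## III. Gaussian integration by parts

Fix $\omega$ and $\tau$, and define
$$
A=\frac1\tau\int_0^\tau e^{-i\omega t}\hat O(t)\,dt,\qquad\mathcal L_tX=x_1^a(t)\,[x_1^a(t),X].
$$

**Lemma 3.** *Let $B$ and $F$ each be one of $1$, $A$, $A^\dagger$, $A^\dagger A$. Then*
$$
\lim_{T\to\infty}\limsup_{L\to\infty}\Big|\frac1T\int_0^T\big\langle B,\mathcal L_t\,F(T-\tau)\big\rangle\,dt\Big|=0. \tag{S7}
$$

The proof occupies this section. We take $T>\max(1,\tau)$ and set $\eta=T^{-1/3}$.

### A. Covariance of the bath

Let $\alpha=(t_\alpha,a)$ combine a time in $[0,T]$ and a Cartesian index. Write $\int d\alpha=\sum_aT^{-1}\int_0^Tdt_\alpha$ and $x_j^\alpha=x_j^a(t_\alpha)$. The kernel
$$
\mathcal C(\alpha,\beta)=\frac1L\sum_{j=1}^Lx_j^\alpha x_j^\beta
$$
defines a finite-rank operator on $L^2(d\alpha)\otimes(\mathbb C^2)^{\otimes L}$. Its quadratic form is $L^{-1}\sum_j\|\int x_j^\alpha\psi(\alpha)\,d\alpha\|^2$, so $0\le\mathcal C\le1$.

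With $\ell=\lceil T^2\rceil$, set
$$
\mathcal G=\sum_{r=0}^{\ell-1}(1-\mathcal C)^r,\qquad\mathcal P=\mathcal G\mathcal C=1-(1-\mathcal C)^\ell,\qquad Y_r^\alpha=\int(1-\mathcal C)^r(\alpha,\beta)\,x_1^\beta\,d\beta .
$$
Thus $\mathcal G$ is a regularized inverse of $\mathcal C$, and $Y_\ell$ is the part of the motion of spin 1 that the bath fails to reproduce. Norms of objects with indices $\alpha,\beta$ include integration over those indices.

Consider the positive functional $\mathsf t[\mathcal X]=\mathbb E\,\mathrm{Tr}[(1\otimes\rho)\mathcal X]$. Let $\mathsf E$ be the projector in $L^2(d\alpha)$ onto functions that are constant on each of $N=\lceil T^{4/3}\rceil$ equal time intervals. It has rank $3N$. Using $\mathcal P\le1$, $\mathcal P\le\ell\,\mathcal C$ and Eq. (S6), we find
$$
\mathsf t[\mathcal P]\le3N+\ell\,\mathsf t[(1-\mathsf E)\mathcal C(1-\mathsf E)]\le3N+C\ell\,(T/N)^2\le CT^{4/3}. \tag{S8}
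$$

Self-consistency enters at the next step. Both $\mathcal C$ and $\rho$ are unchanged when the sites are relabeled. In $\mathbb E\,\mathrm{tr}(\rho\,Y_r^\alpha Y_r^{\alpha\dagger})$ we may therefore replace the product $x_1^\beta x_1^{\beta'}$ by $\mathcal C(\beta,\beta')$, with no error. Since $Y_r^\alpha$ is a component of a vector operator, Eq. (S3) gives
$$
\|Y_r\|_2^2\le Q\,\|Y_r^\dagger\|_2^2=Q\;\mathsf t\big[\mathcal C(1-\mathcal C)^{2r}\big].
$$
We have $\mathcal C(1-\mathcal C)^{2\ell}\le\mathcal P/\ell$ and $\sum_{2r<\ell}\mathcal C(1-\mathcal C)^{2r}\le\mathcal P$. Together with Eq. (S8), these imply
$$
\|Y_\ell\|_2\le C\eta,\qquad\sum_{2r<\ell}\|Y_r\|_2^2\le CT^{4/3}. \tag{S9}
$$

### B. The control and its cost

For $j>k$, let $\partial_j=\partial/\partial g^1_{1j}$. Define the rotation-invariant operators
$$
\gamma_j=\frac1{T\sqrt L}\iint x_j^\alpha\,\mathcal G(\alpha,\beta)\,x_1^\beta\,d\alpha\,d\beta,\qquad\Theta=\sum_{j>k}\big(g^1_{1j}\gamma_j-\partial_j\gamma_j\big).
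$$
At fixed $L$, the $\gamma_j$ and their derivatives are bounded functions of the couplings. Two Gaussian integrations by parts give the standard identity [19]
$$
\|\Theta\|_2^2=\sum_j\|\gamma_j\|_2^2+\sum_{j,l}\langle\partial_l\gamma_j,\partial_j\gamma_l\rangle . \tag{S10}
$$

For the first sum, we have
$$
\sum_j\gamma_j^\dagger\gamma_j\le\frac1{T^2}\iint x_1^\beta\,(\mathcal G\mathcal C\mathcal G)(\beta,\beta')\,x_1^{\beta'}\,d\beta\,d\beta',\qquad\mathcal G\mathcal C\mathcal G\le\mathcal G\le2\sum_{2r<\ell}(1-\mathcal C)^{2r}.
$$
Equation (S9) then gives
$$
\sum_j\|\gamma_j\|_2^2\le C\eta^2. \tag{S11}
$$

For the second sum, we use Duhamel's formula. If $X$ is independent of the couplings,
$$
\sqrt L\,\partial_lX(t)=i\int_0^t[O^1_{1l}(t'),X(t)]\,dt'. \tag{S12}
$$
Define the causal response $\nabla_\alpha X(t)=i\,\mathbf 1_{t_\alpha<t}\,[x_1^\alpha,X(t)]$, extended to products and time integrals by the Leibniz rule and linearity.

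By Sec. II, $\sqrt L\,\partial_lx_j^\beta\approx0$ for $j\ne1,l$, and hence $\sqrt L\,\partial_l\,\mathcal C(\alpha,\beta)\approx0$. If $X$ is built from $\mathbf n$ and spins $1,\dots,k$ at times in $[0,T]$, and $l>k$, then Eqs. (S5) and (S12) give
$$
\sqrt L\,\partial_lX\approx T\int x_l^\alpha\,\nabla_\alpha X\,d\alpha . \tag{S13}
$$

Let $K(\beta,\alpha)=\nabla_\alpha x_1^\beta$ and $K^{\mathsf T}(\beta,\alpha)=K(\alpha,\beta)$. For $j\ne l$, we obtain
$$
L\,\partial_l\gamma_j\approx\iiint x_j^\alpha\,\mathcal G(\alpha,\beta)\,x_l^{\alpha'}\,K(\beta,\alpha')\,d\alpha\,d\beta\,d\alpha'.
$$
Insert this into the second sum of Eq. (S10). The terms with $j=l$ vanish as $L\to\infty$. In the other terms, bring the two factors $x_j$ together and the two factors $x_l$ together, keeping the order within each pair.

The averages over $j$ and $l$ then produce two kernels $\mathcal C$. Each combines with one $\mathcal G$ to give $\mathcal P$, so that
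$$
\begin{aligned}
\sum_{j,l}\langle\partial_l\gamma_j,\partial_j\gamma_l\rangle&=\int\big\langle K(\beta,\alpha),\,\mathcal P(\beta,\beta')\,\mathcal P(\alpha,\alpha')\,K(\alpha',\beta')\big\rangle+o(1)\\
&=\langle K,\mathcal P_1\mathcal P_2K^{\mathsf T}\rangle+o(1).
\end{aligned}\tag{S14}
$$
The integral runs over all four indices. The maps $\mathcal P_1$ and $\mathcal P_2$ apply $\mathcal P$ from the left to the first and second argument of a kernel. Both are self-adjoint contractions.

Causality makes this term small. Write $K_\pm=(K\pm K^{\mathsf T})/2$, and note that $\langle K_+,K_-\rangle=0$. The kernels $K$ and $K^{\mathsf T}$ are supported on opposite time orderings, so $\|K_+\|_2=\|K_-\|_2\le C$.

The antisymmetric part has no time ordering: $K_-(\beta,\alpha)=\frac i2[x_1^\alpha,x_1^\beta]$ almost everywhere. Therefore
$$
\big((1-\mathcal P_1)K_-\big)(\beta,\alpha)\approx\tfrac i2[x_1^\alpha,Y_\ell^\beta].
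$$
By Eqs. (S3) and (S9), the right side has norm at most $C\eta$. The same bound holds for $\mathcal P_2$ by antisymmetry.

We may thus remove $\mathcal P_1\mathcal P_2$ from every term that contains $K_-$, at a cost $C\eta+o(1)$. This gives
$$
\mathrm{Re}\,\langle K_++K_-,\,\mathcal P_1\mathcal P_2(K_+-K_-)\rangle\le\|K_+\|_2^2-\|K_-\|_2^2+C\eta+o(1)=C\eta+o(1).
$$
Combining this with Eqs. (S10), (S11) and (S14), we conclude that
$$
\limsup_{L\to\infty}\|\Theta\|_2^2\le C\eta . \tag{S15}
$$

### C. Effect of the control

Let $F_T=F(T-\tau)$, which involves only times in $[T-\tau,T]$. One integration by parts gives
$$
\sum_j\langle B,\gamma_j^\dagger\,\partial_jF_T\rangle=\langle\Theta B,F_T\rangle-\sum_j\langle\partial_jB,\gamma_j^\dagger F_T\rangle . \tag{S16}
$$
The operators $B$ and $F_T$ are rotation invariant and bounded by $C$. Equation (S12) gives $\|\partial_jB\|\le C\tau/\sqrt L$. By Eqs. (S11) and (S15) and the Cauchy-Schwarz inequality, the right side of Eq. (S16) has modulus at most $C\sqrt\eta+C\tau\eta+o(1)$.

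For the left side, Eq. (S13) gives
$$
\sum_j\gamma_j^\dagger\,\partial_jF_T\approx\iint x_1^\beta\,\mathcal P(\beta,\alpha)\,\nabla_\alpha F_T\,d\beta\,d\alpha=\int\big(x_1^\alpha-Y_\ell^{\alpha\dagger}\big)\nabla_\alpha F_T\,d\alpha .
$$
The operator $\nabla_\alpha F_T$ is bounded by $C$ and changes $\hat s$ by at most one. The term with $Y_\ell$ therefore has norm at most $C\eta$.

For $t_\alpha<T-\tau$, we have $\nabla_\alpha F_T=i[x_1^\alpha,F_T]$. The remaining term thus equals $(i/T)\int_0^T\mathcal L_tF_T\,dt$, up to an error $C\tau/T$.

The upper limit in Eq. (S7) is consequently at most $C(\sqrt\eta+\tau\eta+\tau/T)$. This vanishes as $T\to\infty$, which proves Lemma 3. ∎

## IV. Restoration of permutation symmetry: proof of Theorem 1(a,b)

Suppose that Eq. (5) fails at some $\omega$. Then there are $a_0>0$, a subsequence of sizes, and $\kappa_L\to0$ such that $\mathbb E\,\nu_O([\omega-\kappa_L,\omega+\kappa_L])\ge a_0$. Along this subsequence, Sec. I.A gives, for every fixed $\tau$,
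$$
\liminf_L\mathbb E\,\mathrm{tr}_s(A^\dagger A)=\liminf_L\mathbb E\int\mathrm{sinc}^2\frac{(\omega'-\omega)\tau}2\,d\nu_O(\omega')\ge a_0. \tag{S17}
$$

The spectral measures of $\hat O$ for the unitary group $X\mapsto X(t)$ have bounded mass. We pass to a further subsequence on which they converge vaguely to a finite measure $\nu_\infty$, and set
$$
\epsilon_\tau^2=4\int_{\omega'\ne\omega}\mathrm{sinc}^2\frac{(\omega'-\omega)\tau}2\,d\nu_\infty(\omega').
$$
By dominated convergence, $\epsilon_\tau\to0$ as $\tau\to\infty$.

The function $|e^{i\omega't}-e^{i\omega t}|^2\,\mathrm{sinc}^2[(\omega'-\omega)\tau/2]$ is continuous in $\omega'$, and it vanishes at $\omega'=\omega$ and at infinity. Hence, for every fixed $t$,
$$
\lim_L\|A(t)-e^{i\omega t}A\|_2\le\epsilon_\tau . \tag{S18}
$$
The bound does not depend on $t$.

Apply Lemma 3 to the three pairs $(B,F)=(A,A)$, $(A^\dagger,A^\dagger)$ and $(1,A^\dagger A)$. Within each pair, both operators evolve by the same phase $e^{i\theta t}$ up to an error $C\epsilon_\tau$, with $\theta=\omega$, $-\omega$ and $0$, respectively. The map $\mathcal L_0$ is bounded by Eq. (S3), so
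$$
\langle B,\mathcal L_tF(T-\tau)\rangle=\langle B(-t),\mathcal L_0F(T-\tau-t)\rangle=e^{i\theta(T-\tau)}\langle B,\mathcal L_0F\rangle+O(\epsilon_\tau)+o(1).
$$
The leading term is independent of $t$. Lemma 3 therefore implies $\limsup_L|\langle B,\mathcal L_0F\rangle|\le C\epsilon_\tau$ for all three pairs.

Since $A$ commutes with $\rho$, expanding both sides verifies the identity
$$
\sum_a\|[x_1^a,A]\|_2^2=\langle A,\mathcal L_0A\rangle+\langle A^\dagger,\mathcal L_0A^\dagger\rangle-\langle1,\mathcal L_0(A^\dagger A)\rangle,
$$
which is a form of Lindblad's dissipation function [24]. As $A$ also commutes with $\mathbf n$, Eq. (S5) yields
$$
\limsup_L\|[\sigma_1^a,A]\|_2\le C\sqrt{\epsilon_\tau}.
$$
The same argument applies to sites $2,\dots,k$. For $j>k$, Lemma 2 gives $[\sigma_j^a,A]\approx0$. Hence, uniformly in $i$ and $j$,
$$
\|[P_{ij},A]\|_2\le C\sqrt{\epsilon_\tau}+o(1). \tag{S19}
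$$

Every permuted copy of $\hat O$ has the form $U\hat OU^\dagger$, where $U$ is a product of at most $k$ transpositions. By Eqs. (S2) and (S19),
$$
\mathbb E\,\big|\mathrm{tr}_s(\hat OA)-\mathrm{tr}_s(U\hat OU^\dagger A)\big|\le C\sqrt{\epsilon_\tau}+o(1).
$$
By Schur's lemma, the average of all these copies acts on $\mathcal W_s$ as the scalar $\mathrm{tr}_s\hat O=0$. Thus $\mathbb E|\mathrm{tr}_s(\hat OA)|\le C\sqrt{\epsilon_\tau}+o(1)$.

Using Eqs. (S2) and (S18) once more, we obtain
$$
\mathbb E\,\mathrm{tr}_s(A^\dagger A)=\frac1\tau\int_0^\tau e^{i\omega t}\,\mathbb E\,\mathrm{tr}_s\big(\hat O\,A(-t)\big)\,dt\le C\sqrt{\epsilon_\tau}+o(1).
$$
For large $\tau$, this contradicts Eq. (S17), and Eq. (5) follows. Finally, $\nu_O$ has mass at most one, so $\Delta_\tau(O)\le\nu_O([-\kappa,\kappa])+4/(\kappa\tau)^2$. This gives Eq. (6). ∎

## V. Transpositions within a band: uniform thermalization versus memory

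### A. Covariances

Covariances in this section are taken with respect to $\mathrm{tr}_s$. Let $m=2s/L$, $v=\mathrm{Var}(P_{12})$ and $w=\mathrm{Cov}(P_{12},P_{13})$.

On $\mathcal W_s$, we have $\sum_{i<j}P_{ij}=s(s+1)+L(L-4)/4$. Hence $\mathrm{tr}_sP_{12}=(1+m^2)/2+O(1/L)$, which determines $v=1-(\mathrm{tr}_sP_{12})^2$.

The operator
$$
\mathbf S\cdot\boldsymbol\sigma_i=\sum_{l\ne i}P_{il}+2-L/2 \tag{S20}
$$
takes only the values $s+1$ and $-s$, and its mean is $2s(s+1)/L$. Computing its variance in two ways gives
$$
(L-1)v+(L-1)(L-2)w=s(s+1)\Big(1-\frac{2s}L\Big)\Big(1+\frac{2s+2}L\Big).
$$
It follows that
$$
w=\tfrac14m^2(1-m^2)+O(1/L),\qquad v-w=\tfrac34(1-m^2)+O(1/L). \tag{S21}
$$
In central bands, $w=O(1/L)$.

### B. Class (iii): proof of Theorem 1(c)

Let $\Gamma$ be the covariance matrix of all the $P_{ij}$. Its entries are $v$, $w$, and a third value for disjoint pairs. Its rows sum to zero, because $\sum_{i<j}P_{ij}$ is a scalar. The absolute row sums are therefore at most $2v+4L|w|$, so $\|\Gamma\|\le C$ in central bands.

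We have $\Delta_\tau(O)=\mathrm{tr}_s(A_0^2)$, where $A_0$ is the average of $\Pi O\Pi-\bar O$ over the evolution generated by $V_B$ during $[0,\tau]$. Duhamel's formula gives
$$
\frac{\partial\Delta_\tau(O)}{\partial g_{ij}}=\frac{\mathrm{tr}_s(P_{ij}Z)}{\sqrt L},\qquad Z=\frac{4i}\tau\int_0^\tau\!dt\int_0^t\!dt'\;\big[(\Pi O\Pi)(t),A_0\big](-t').
$$
The operator $Z$ is traceless and independent of $i,j$, and $\|Z\|\le C\tau$. The squared gradient of $\Delta_\tau(O)$ is thus at most $\|\Gamma\|\,\mathrm{tr}_s(Z^\dagger Z)/L\le C\tau^2/L$.

A function of standard Gaussian variables with Lipschitz constant $b$ exceeds its mean by $\epsilon$ with probability at most $e^{-\epsilon^2/2b^2}$ [23]. Hence
$$
\Pr\big[\Delta_\tau(O)>\mathbb E\,\Delta_\tau(O)+\epsilon\big]\le e^{-\epsilon^2L/C\tau^2}.
$$
There are at most $(4L)^k$ Pauli strings on $k$ sites, and they fall into finitely many types under relabeling. By Eq. (6), one choice of $\tau$ makes all their means small. A union bound then controls all strings at once.

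Finally, $\sqrt{\Delta_\tau}$ is a seminorm, and an observable of norm at most one on $k$ sites is a sum of $4^k$ strings with coefficients of modulus at most one. Rescaling $\epsilon$ completes the proof. ∎

### C. Class (ii): proof of Theorem 2

By the projection theorem for vector operators, $\boldsymbol\sigma_i$ acts within sector $s$ as $\mathbf S\,(\mathbf S\cdot\boldsymbol\sigma_i)/[s(s+1)]$. Therefore $V_B=\sum_iz_i\,\mathbf S\cdot\boldsymbol\sigma_i$, and Eq. (S20) gives Eq. (7). The expression in Gaudin charges follows from $(z_i^2-z_j^2)/(z_i-z_j)=z_i+z_j$.

The quantity $\Delta(O)$ is the squared norm of the projection of $\Pi O\Pi-\bar O$ onto the commutant of $V_B$. Every conserved Hermitian $X$ therefore gives the Mazur bound $\Delta(O)\ge\mathrm{Cov}(O,X)^2/\mathrm{Var}(X)$ [25]. For a conserved operator $X=\sum_{l\ne i}a_lP_{il}$, with $\Sigma=\sum_la_l$, it reads
$$
\Delta(P_{ij})\ge\frac{[(v-w)a_j+w\Sigma]^2}{(v-w)\sum_la_l^2+w\Sigma^2}. \tag{S22}
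$$

*Central bands.* If $z_i=z_j$ for some pair, then $P_{ij}$ is conserved and $\Delta(P_{ij})=v\to3/4$.

Otherwise, choose the pair that minimizes $|z_i-z_j|$, and take $X=(z_i-z_j)R_i$. Then $a_j=1$. If $z_l$ lies $r$ places from $z_i$ in increasing order, then $|a_l|\le1/r$. Hence $\sum_la_l^2\le\pi^2/3$ and $|\Sigma|=O(\ln L)$. Since $w=O(1/L)$, Eq. (S22) gives
$$
\Delta(P_{ij})\ge\frac34\cdot\frac3{\pi^2}-o(1),
$$
which is part (a).

*Polarized bands.* By Eq. (S21), both $w$ and $v-w$ are bounded below by a positive constant. If $\mathbf e\cdot\langle\varphi|\mathbf S|\varphi\rangle=0$, then $V_B=0$ and $\Delta(P_{12})=v$.

Otherwise, take $i=1$ and $a_l=1/(h_1-h_l)$, so that $X\propto R_1$. Averaging Eq. (S22) over $j$ and using convexity and relabeling symmetry, we obtain
$$
\mathbb E\,\Delta(P_{12})\ge w^2\,\mathbb E\,\frac{\Sigma^2}{\sum_la_l^2+\Sigma^2}.
$$

For $0<\theta<1$, consider the event that $|h_1|\le1/2$, that exactly one other field lies within $\theta/L$ of $h_1$, and that no further field lies within $1/L$ of $h_1$. Its probability tends to $\theta/(2e)$. Let $a_*$ be the coefficient of the nearby site.

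Condition on this event, on $h_1$, and on the nearby site. The remaining $a_l$ are then independent, with means $O(1)$ and second moments $O(L)$. By Markov's inequality, with conditional probability at least $1/2$, their sum has modulus at most $C_0L$ and their sum of squares is at most $C_0^2L^2$. Here $C_0\ge1$ is independent of $\theta$.

Choose $\theta=1/(2C_0)$. Then $|a_*|\ge2C_0L$, so $|\Sigma|\ge|a_*|/2$ and $\sum_la_l^2\le\frac54a_*^2\le5\Sigma^2$. We conclude that
$$
\mathbb E\,\Delta(P_{12})\ge\frac{w^2\theta}{24e}-o(1),
$$
which is part (b). ∎
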